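# GENUS TWO PENCILS AND THE FUNDAMENTAL GROUP IN ARBITRARY CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the étale fundamental group of a surface fibred in curves of genus two, over an algebraically closed field of any characteristic. Recall that the vertical group $V$ of a fibration $f:X\to B$ is the image in $\pi_1(X)$ of the fundamental group of the geometric generic fibre. In genus two there is an exact sequence
$$1\to V\to \pi_1(X)\to \pi_1(B)\to 1 .$$
The fibre has a large non-abelian fundamental group, and the question is whether $V$ can be non-abelian when $f$ has singular fibres. We show that it cannot: *if $f$ is relatively minimal and not smooth, then $V$ is abelian* (Theorem 5.2). In particular, a surface with a rational pencil of genus two has abelian fundamental group, unless it is birational to the product of a line and a curve of genus two. We make no assumption on the slope or on the type of the singular fibres. Characteristic 2, surfaces which do not lift to characteristic zero, and coverings of degree divisible by the characteristic are all allowed.

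Earlier work deals with special classes of complex surfaces. G. Xiao **[X]** studied the vertical group of hyperelliptic fibrations, notably those of small slope. By a theorem of K. Chakiris (see **[S]**), a holomorphic genus two Lefschetz fibration over the line, with singular but no reducible fibres, is simply connected. R. Gurjar and B. Purnaprajna **[GP]** analysed $V$ through the classification of singular fibres. Gurjar and S. Kolte **[GK]** described $\pi_1(X)$ up to finite groups when $b_1(X)=b_1(B)+2$. A. Akhmedov and S. Sakallı **[AS]** treat one particular family by applying the Lefschetz theorem to Polizzi's model of it, an ample divisor in the symmetric cube of an elliptic curve.

We also use a Lefschetz theorem. A curve of genus two is a theta divisor in its Jacobian, so $X$ is birational to a divisor in a threefold fibred in abelian surfaces. In the usual compactified Jacobian this divisor need not be nef. We choose a different compactification, in which it becomes ample at the price of being singular and in general non-normal. We then check that these singularities do not change its fundamental group.

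There is a parallel question for differentiable Lefschetz fibrations of genus two over the sphere (see **[Ko]**, **[Kn]**). Our argument is algebraic and does not decide it.

## 2. The pencils

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. A *covering* is a finite étale morphism, and $\pi_1$ is the étale fundamental group. A *genus two fibration* is a morphism $f:X\to B$ from a smooth projective surface onto a smooth projective curve, with $f_*\mathcal O_X=\mathcal O_B$ and fibres of arithmetic genus two. Put $K=k(B)$, and let $C/K$ be the generic fibre. We set
$$V={\rm Im}\,\big(\pi_1(C_{\bar K})\to\pi_1(X)\big).$$
Blowing up points of $X$ changes neither $\pi_1(X)$ nor $V$. The following is a form of the standard homotopy sequence.

**Lemma 2.1.** *The subgroup $V$ is normal, and $\pi_1(X)/V=\pi_1(B)$.*

*Proof.* The map $\pi_1(C)\to\pi_1(X)$ is surjective, and $\pi_1(C_{\bar K})$ is normal in $\pi_1(C)$. Hence $V$ is normal. Let $Y\to X$ be a Galois covering on which $V$ acts trivially. Its generic fibre is $C_{K'}$ for a Galois extension $K'=k(B')$ of $K$, and $Y$ maps to $B'$.

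Let $e$ be the ramification index of $B'\to B$ over a point $b$. Since $Y\to X$ is étale, $e$ divides all multiplicities of the fibre $X_b$. Write $X_b=eN$. Then $N^2=0$, so $K_X\cdot N=2/e$ is an even integer and $e=1$. Thus $Y$ is pulled back from a covering of $B$. Finally, $\pi_1(X)\to\pi_1(B)$ is surjective because the fibres are connected.

**Lemma 2.2.** *Assume that $f$ is relatively minimal and not smooth. If $C$ is not smooth, or if $C_{\bar K}$ is defined over $k$, then $V$ is abelian.*

*Proof.* The curve $C_{\bar K}$ is integral (**[Ba]**, §7), and it is unibranch because $C$ is regular. If it is singular, its normalization has genus at most one and is universally homeomorphic to it. So $\pi_1(C_{\bar K})$ is already abelian.

Now let $C_{\bar K}\cong F_{\bar K}$ with $F$ a smooth curve over $k$. The automorphism scheme of $F$ is finite and étale. Hence $X$ is birational over $B$ to $(F\times B')/H$, where $B'\to B$ is Galois with group $H\subset {\rm Aut}(F)$. If $H$ acted freely on $B'$, this quotient would be smooth over $B$. It would then be the relatively minimal model, contrary to our assumption. So some point $b'\in B'$ has a stabilizer $I\neq 1$.

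The rational map $F\times B'\dashrightarrow X$ is defined outside a finite set. By purity, the pullback of any covering of $X$ extends to a covering of $F\times B'$. Since $\pi_1(F\times B')=\pi_1(F)\times\pi_1(B')$, this covering has the same monodromy group on every geometric fibre over $B'$. The map $F\times\{b'\}\to X$ factors through $F/I$, which has genus at most one by the Hurwitz formula. Thus the monodromy group is abelian.

In Sections 3 and 4 we assume that $C$ is smooth and has non-constant moduli. After any finite base change, separable or not, the new vertical group maps onto the old one. By the stable reduction theorem **[DM]** we may therefore assume that $f$ is semistable. We may also assume that $C$ has a rational point and a line bundle $\kappa$ with $\kappa^2\cong\omega_C$. The moduli space of smooth curves of genus two is affine in every characteristic **[I]**, so the stable model of $f$ has a singular fibre.

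Let $A$ be the Jacobian of $C$. The map $x\mapsto \mathcal O_C(x)\otimes\kappa^{-1}$ identifies $C$ with a symmetric theta divisor $\Theta\subset A$.

## 3. From pencil to threefold

In this section we construct a projective model of $A$ over $B$ in which the closure of $\Theta$ supports an ample divisor.

Fix $b\in B$. Let $R$ be the completed local ring, with uniformizer $t$, fraction field $K_b$ and valuation $v$, where $v(t)=1$. We write $A^{an}$ for the Berkovich space of $A$ over $K_b$. We first recall the uniformization of $A$ and of its theta function (**[BL]**, **[FC]**, **[FRSS]**).

There is an extension
$$0\to T\to E\to Z\to 0$$
over $R$, where $T$ is a split torus of rank $r\le 2$ and $Z$ is an abelian scheme. Its special fibre is ${\rm Pic}^0(X_b)$. We have $A^{an}=E^{an}/\Lambda$ for a lattice $\Lambda$ of rank $r$. The polarization identifies $\Lambda$ with the character group of $T$ and gives it a positive definite integral scalar product.

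Write $\mathcal O_E=\bigoplus_{\ell\in\Lambda}N_\ell$ for the weight decomposition into line bundles on $Z$. Define ${\rm trop}:E^{an}\to\Lambda_{\mathbb R}$ by
$$({\rm trop}(x),\ell)=v(e_\ell(x)),$$
where $e_\ell$ is a local generator of $N_\ell$. It restricts to the inclusion on $\Lambda$.

The pullback of $\mathcal O(\Theta)$ to $E^{an}$ comes from a line bundle $M$ on $Z$ which defines a principal polarization. The equation of $\Theta$, suitably scaled, becomes
$$\theta=\sum_{\ell\in\Lambda}q_\ell s_\ell,\qquad v(q_\ell)=\tfrac12|\ell|^2+(w,\ell).$$
Here $s_\ell$ generates the rank one $R$-module $H^0(Z,M\otimes N_\ell)$, $q_\ell\in K_b^*$, $q_0=1$, and $w\in\Lambda_{\mathbb Q}$. Put $\nu={\rm trop}+w$. Measuring valuations by local generators of $M$, we get
$$v(q_\ell s_\ell(x))+\tfrac12|\nu(x)|^2\ \ge\ \tfrac12|\nu(x)+\ell|^2. \tag{3.1}$$
Equality holds exactly when $s_\ell$ does not vanish at the point of $Z_k$ to which $x$ reduces. The function
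$$\lambda_b(x)=v(\theta(x))+\tfrac12|\nu(x)|^2$$
is $\Lambda$-invariant, and it is a Néron function of $\Theta$ at $b$ (**[W]**, **[dJS]**). By (3.1),
$$\lambda_b(x)\ \ge\ \tfrac12\,{\rm dist}(\nu(x),\Lambda)^2\ \ge\ 0. \tag{3.2}$$
If $r=0$, as happens for all but finitely many $b$, then $\lambda_b$ is the intersection multiplicity with the closure of $\Theta$ in the abelian scheme $Z$.

We make one more base change, with even ramification index at the points where $r>0$. After it $(\Lambda,\Lambda)\subset2\mathbb Z$ and $(w,\Lambda)\subset\mathbb Z$. Hence for each $u\in\frac12\Lambda$ the set $\nu^{-1}(u)$ is a translate of ${\rm trop}^{-1}(0)$ by a point of $T(K_b)$. In particular it is the generic fibre of a formal $T$-torsor $W_u$ over $Z$.

Consider the Delaunay decomposition of $\Lambda_{\mathbb R}$, whose set of vertices is $\Lambda$. Modulo $\Lambda$, its maximal cells are one segment if $r=1$, and either one rectangle or two acute triangles if $r=2$. Let $\psi$ be the function which is affine on each cell and equals $\frac12|u|^2$ at each vertex $u$. It is convex, and its domains of linearity are exactly the maximal cells. The function
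$$\mu_b(x)=\psi(\nu(x))-\tfrac12|\nu(x)|^2$$
is $\Lambda$-invariant and non-negative. It vanishes exactly when $\nu(x)\in\Lambda$.

We apply Mumford's construction to this decomposition and this convex function, using the coordinate $\nu$ (**[M]**; **[FC]**, Chapter III; **[Ku]**, §§2–3). It gives a flat projective model $P_R$ of $A_{K_b}$ and, for $n$ sufficiently divisible, an ample line bundle $\mathcal L$ on $P_R$ extending $\mathcal O(n\Theta)$. They have the following properties.

(i) The completed local rings of $P_R$ along the special fibre are those of normal toric schemes over $Z$. Hence $P_R$ is Cohen–Macaulay **[Ho]**.

(ii) The special fibre is irreducible. It is stratified by the cells $\sigma$ modulo $\Lambda$, with the order of inclusion reversed. The stratum of $\sigma$ is a torsor over $Z_k$ under a torus of dimension $r-\dim\sigma$. A point $x$ reduces to this stratum exactly when $\nu(x)$ lies in the relative interior of a translate of $\sigma$. If $u\in\frac12\Lambda$ lies in the relative interior of $\sigma$, the reduction map on $\nu^{-1}(u)$ factors through a morphism over $Z_k$ from $(W_u)_k$ to the stratum.

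(iii) The valuation of $\theta^n$ at $x$, measured by a local generator of $\mathcal L$, is
$$n\big(v(\theta(x))+\psi(\nu(x))\big)=n\big(\lambda_b(x)+\mu_b(x)\big). \tag{3.3}$$

Choose the same $n$ at all points with $r>0$. Over the rest of $B$ take the abelian scheme which extends $A$, polarized by the closure of $\Theta$. These data give lattices in $\bigoplus_m H^0(A,\mathcal O(mn\Theta))$ at every point of $B$, and hence a graded $\mathcal O_B$-algebra of finite type. Its Proj is a projective Cohen–Macaulay threefold
$$P\to B$$
with generic fibre $A$ and a relatively ample line bundle $\mathcal L$. By (3.2) and (3.3), $\theta^n$ is a regular section of $\mathcal L$. Let $D$ be its divisor.

**Lemma 3.1.** *The support of $D$ is the closure of $\Theta$. The reduced fibre $D_b$ is as follows.*

(i) *If $r=0$, it is the stable model of $X_b$.*

(ii) *If $r=1$, it is the elliptic curve $Z_k$ together with a copy of $\mathbb G_m$ attached to it at both ends.*

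(iii) *If $r=2$, it consists of three copies of $\mathbb G_m$ joining two points, or of two copies of $\mathbb G_m$ with all their ends at one point.*

*Proof.* By (3.3), a point $x$ reduces into $D_b$ exactly when $\lambda_b(x)+\mu_b(x)>0$. Thus $D_b$ contains every stratum except the open one. On $W_0$ we have $\theta\equiv s_0$ modulo $t$, by (3.1). So $D_b$ meets the open stratum in the pre-image of the theta divisor of $Z_k$. In particular $D$ has no vertical component.

This pre-image is one fibre $\mathbb G_m$ if $r=1$, and is empty if $r=2$. The list of Delaunay cells now gives (ii) and (iii). If $r=0$, the closure of $\Theta$ is a flat family of theta divisors on abelian surfaces. Each of these is either a smooth curve or two elliptic curves meeting transversally at one point. So the family is a stable curve, which gives (i).

Let $\hat h\ge0$ be the Néron–Tate height on $A(\bar K)$ attached to the symmetric ample divisor $\Theta$. For $x\in A(K')$, where $K'=k(B')$, and for a collection of local functions $g_b$, put
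$$\sum g(x)=\frac1{[K':K]}\sum_{b'\in B'}e(b'/b)\,g_b(x),$$
where each term is evaluated at the place $b'$. By Néron's theorem (**[L]**, Chapter 11) there is a constant $c$ such that
$$\sum\lambda(x)=\hat h(x)+c\qquad\text{for all } x\in A(\bar K)\setminus\Theta. \tag{3.4}$$
Over number fields the corresponding constant is expressed through the Faltings height in **[dJS]**. We need only its sign.

**Lemma 3.2.** $c>0$.

*Proof.* Suppose $c\le0$. Choose a point $b$ where the stable fibre is singular, and a place of $\bar K$ above it. By (3.2) and (3.4), we have $\lambda_b(x)=0$ for every torsion point $x\notin\Theta$. Let $\Sigma$ be the group of torsion points of order invertible in $k$. It is Zariski dense in $A_{\bar K}$.

Assume $r>0$. The homomorphism ${\rm trop}:\Sigma\to\Lambda_{\mathbb R}/\Lambda$ is non-trivial, so we may choose $a\in\Sigma$ outside its kernel. By (3.2), every $x\in\Sigma\setminus\Theta$ has $\nu(x)\in\Lambda$. This cannot hold for both $x$ and $x+a$. Hence $\Sigma\subset\Theta\cup(\Theta-a)$, which contradicts density.

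Assume $r=0$. Then $D_b$ consists of two elliptic curves. Since it is symmetric, its node is killed by 2. The group scheme $Z[2]$ is finite and flat, so the node is the reduction of a point $y\in A[2](\bar K)$. One component of $D_b$ is the translate by the node of an elliptic subgroup of $Z_k$. The points of $\Sigma$ which reduce into this subgroup form an infinite group $\Sigma_1$.

Every point of $y+\Sigma_1$ is a torsion point reducing into $D_b$, so it must lie on $\Theta$. Then $\Theta$ is the Zariski closure of $y+\Sigma_1$, and is invariant under infinitely many translations. This is impossible for an ample divisor.

**Theorem 3.3.** *The divisor $D$ is ample on $P$.*

*Proof.* A point $x\in A(K')$ defines a morphism $x:B'\to P$. For $x\notin\Theta$, the formulae (3.3) and (3.4) give
$$\frac{\deg x^*\mathcal L}{n[K':K]}=\hat h(x)+c+\sum\mu(x)\ \ge\ c. \tag{3.5}$$
The same holds for $x\in\Theta$. To see this, replace $\theta$ by a rational section $s$ of $\mathcal O(\Theta)$ whose divisor avoids $x$, and replace $\lambda_b$ by the Néron function $\lambda_b+v(s/\theta)$ of that divisor. By the product formula the constant in (3.4) does not change.

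Let $\Phi$ be the class of a fibre of $P\to B$. By (3.5), the class $D-nc\,\Phi$ is non-negative on horizontal curves. It is positive on vertical curves, so it is nef. On the other hand $D+m\Phi$ is ample for $m\gg0$. Since $c>0$, the class $D$ is a combination of these two with positive coefficients, and so is ample.

**Remark 3.4.** The position of the decomposition matters. Its vertices are the points where the lower bound in (3.2) vanishes, and this is why $D$ has no vertical component. The open stratum of $P_b$ is in general not the identity component of the Néron model.

## 4. From threefold to pencil

We now compare the coverings of $D$ with those of $X$. After blowing up points in the singular fibres of $X$, the isomorphism $C\to\Theta$ extends to a surjective morphism
$$j:X\to D.$$
Away from the singular fibres it is an isomorphism onto $D_{red}$. Along the singular fibres $D_{red}$ may be non-normal, and the fibres of $j$ may be disconnected.

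We keep the local notation of Section 3, and write $X_R$, $D_R$ for the base changes to $R$.

**Lemma 4.1.** *Assume $r>0$, and let $\xi$ be the generic point of a component of $D_b$. The normalization of $(D_R)_{red}$ has exactly one point over $\xi$. If the component is elliptic, the residue field of this point is $k(\xi)$.*

*Proof.* Points of the normalization over $\xi$ are discrete valuations of the function field of $C_{K_b}$. They give distinct points $x\in\Theta^{an}$ which reduce to $\xi$, with the same residue fields. We show that there is only one such $x$.

Suppose first that $\xi$ lies in the open stratum, so that $r=1$. On $W_0$ we have $\theta\equiv s_0$, and $s_0$ has a simple zero on $Z_k$. Thus the closure of $\Theta$ is smooth over $R$ at $\xi$, and the assertion follows.

Otherwise $\xi$ is the generic point of the stratum of an edge $[0,\ell]$, where $\ell$ is a primitive vector. Lift $x$ to $E^{an}$ so that $\nu(x)$ lies inside this edge. The image of $x$ in $Z$ reduces to the generic point of $Z_k$, so equality holds in (3.1) for every term of $\theta$. As $\theta(x)=0$, the smallest valuation of a term is attained at least twice. Thus $\nu(x)$ has at least two nearest lattice points.

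The closed ball with diameter $[0,\ell]$ contains no lattice points except $0$ and $\ell$. This is clear for $r=1$. For $r=2$ it holds because the two adjacent Delaunay cells contain their circumcentres in their interiors. It follows that
$$\nu(x)=\ell/2,$$
and that the only dominant terms of $\theta$ on $W_{\ell/2}$ are those of weights $0$ and $-\ell$.

Restrict $W_{\ell/2}$ to a non-empty open part of $Z_k$ over which the torsor is trivial and $s_0s_{-\ell}$ does not vanish. There the equation of $\Theta$ takes the form
$$1+y\equiv0 \pmod t,\qquad y=q_{-\ell}s_{-\ell}/s_0 .$$
Since $\ell$ is primitive, $y$ is part of a system of torus coordinates. So the equation defines a smooth formal curve over $R$, with irreducible special fibre $\Gamma=\{y=-1\}$.

The reduction of $x$ lies on $\Gamma$ and maps to the non-closed point $\xi$. Hence it is the generic point of $\Gamma$. A smooth formal curve has exactly one analytic point over the generic point of its special fibre, and the residue field of that point is $k(\Gamma)$. This proves uniqueness. If $r=1$, then $\Gamma$ is a section over an open part of $Z_k$, so $k(\Gamma)=k(\xi)$.

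**Lemma 4.2.** *For every $b\in B$ the map $\pi_1(X_b)\to\pi_1(D_b)$ is an isomorphism.*

*Proof.* If $r=0$, the map of reduced fibres contracts trees of rational curves, and the assertion is clear. Assume $r>0$.

Recall that the fundamental group of a connected projective curve is the free profinite product of the fundamental groups of its normalized components and of its incidence graph (**[SGA1]**, IX, §5). The graph of $X_b$ has first Betti number $r$. If $r=1$, then $X_b$ has a single irrational component, whose normalization is isomorphic to $Z_k$. If $r=2$, all its components are rational. By Lemma 3.1 the same is true of $D_b$. So both groups are isomorphic to
$$\pi_1(Z_k)*\hat{\mathbb Z}\quad(r=1),\qquad\qquad \hat{\mathbb Z}*\hat{\mathbb Z}\quad(r=2).$$
A surjective endomorphism of a finitely generated profinite group is bijective. It therefore suffices to show that our map is surjective.

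Since $R$ is complete, we have $\pi_1(X_b)=\pi_1(X_R)$ and $\pi_1(D_b)=\pi_1(D_R)$ (**[SGA1]**, X, 2.1). Let $D'\to D_R$ be a connected covering. We claim that $D'$ is irreducible.

The scheme $D_R$ is a Cartier divisor in a Cohen–Macaulay scheme, so $D'$ is Cohen–Macaulay. By Hartshorne's theorem **[Ha]**, it stays connected when a closed subset of codimension two is removed. So it is enough to check that each point $\xi'$ of codimension one lies on a single irreducible component. This is clear on the generic fibre, whose reduction is smooth.

Let $\xi'$ lie over a generic point $\xi$ of $D_b$, and let $x$ be the point given by Lemma 4.1. Normalization commutes with étale base change. So the points over $\xi'$ in the normalization of $D'_{red}$ are the points of
$${\rm Spec}\,\big(k(x)\otimes_{k(\xi)}k(\xi')\big).$$
If the component of $\xi$ is rational, then $k(\xi')=k(\xi)$, because $\mathbb P^1$ is simply connected. If it is elliptic, then $k(x)=k(\xi)$. In both cases there is a single point, and the claim follows.

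The pullback of $D'$ to $X_R$ is flat over $R$ and has irreducible generic fibre. Hence it is connected, which proves the surjectivity.

**Theorem 4.3.** *Every covering of $X$ is the pullback of a covering of $D$.*

*Proof.* Let $Y\to X$ be a covering, and let $S\subset B$ be the finite set of points with singular fibre. For each $b\in S$, Lemma 4.2 gives a covering of $D_b$ and an isomorphism of its pullback with $Y|_{X_b}$. Together with $Y$, these coverings form a covering of
$$X^+=X\sqcup\coprod_{b\in S}D_b .$$

The scheme $X^+\times_DX^+$ is the union of two closed subsets, namely the diagonal of $X$ and the part lying over $S$. On the first we identify the two pullbacks of our covering by the identity. On the second we identify them by using that both come from the coverings of the curves $D_b$. The two identifications agree on the intersection.

Morphisms of coverings glue along closed subsets and are insensitive to nilpotents. We thus obtain a descent datum, the cocycle condition being evident on geometric points. Proper surjective morphisms are of effective descent for coverings (**[SGA1]**, IX, 4.12), so the covering descends to $D$.

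## 5. The fundamental group

We use Grothendieck's Lefschetz theorem in the following form.

**Lemma 5.1.** (**[SGA2]**, X, §2, and XII, 3.4) *Let $P$ be a projective Cohen–Macaulay variety of dimension at least three over a field, and let $D$ be an effective ample Cartier divisor on $P$. Then every covering of $D$ extends to a Zariski neighbourhood of $D$ in $P$.*

**Theorem 5.2.** *Let $f:X\to B$ be a relatively minimal genus two fibration over an algebraically closed field. If $f$ is not smooth, then the kernel of $\pi_1(X)\to\pi_1(B)$ is abelian.*

*Proof.* By Lemma 2.1 the kernel is $V$. By Lemma 2.2 we may assume that $C$ is smooth and has non-constant moduli. We may then make the base changes and blow-ups of the previous sections.

Let $Y\to X$ be a covering. By Theorem 4.3 it comes from a covering of $D$. By Theorem 3.3 and Lemma 5.1, the latter extends to an open set $U\supset D$ of $P$. The complement of $U$ is closed and disjoint from an ample divisor, so it is a finite set of closed points. In particular $U$ contains the generic fibre $A$.

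Thus the restriction of $Y$ to $C_{\bar K}$ is induced by a covering of $A_{\bar K}$. The fundamental group of an abelian variety is abelian (**[SGA1]**, XI, 2.1). Hence $V$ acts on a geometric fibre of $Y$ through an abelian group. Since $Y$ was arbitrary, $V$ is abelian.

**Corollary 5.3.** *Let $X$ be a smooth projective surface birational to a genus two fibration over $\mathbb P^1$. Assume that $X$ is not birational to the product of $\mathbb P^1$ and a curve of genus two. Then:*

(i) *$\pi_1(X)$ is abelian;*

(ii) *$\pi_1(X)$ is finite if and only if the Albanese variety of $X$ is trivial;*

(iii) *if $p>0$, every irreducible stratified bundle on $X$ has rank one.*

*Proof.* A smooth genus two fibration over $\mathbb P^1$ has constant moduli. It becomes a product over a covering of $\mathbb P^1$, so it is a product. Hence the relatively minimal model of our fibration is not smooth, and Theorem 5.2 gives (i).

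The map from $\pi_1(X)^{ab}$ to the fundamental group of the Albanese variety is surjective with finite kernel **[KL]**. This gives (ii). By a theorem of H. Esnault and X. Sun **[ES]**, all irreducible stratified bundles on a smooth projective variety have rank one when the commutator subgroup of $\pi_1$ is a pro-$p$ group. This gives (iii).

M. Nori **[N]** asked whether a surface containing a rational curve of positive self-intersection has finite fundamental group. For our surfaces the étale form of this question has a positive answer in every characteristic.

**Corollary 5.4.** *Let $X\to B$ be a genus two fibration. If $X$ contains a rational curve $\Gamma$, possibly singular, with $\Gamma^2>0$, then $\pi_1(X)$ is finite and abelian.*

*Proof.* By the Hodge index theorem, a morphism from $X$ to a projective variety which contracts $\Gamma$ is constant. Hence $B=\mathbb P^1$ and the Albanese variety is trivial. Now apply Corollary 5.3.

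**Corollary 5.5.** *Let $X\to B$ be a genus two fibration defined over a finite field. Assume that it has a section, and that its generic fibre is smooth with non-constant moduli. Then there are only finitely many connected Galois coverings of $X$ in which the section splits completely.*

*Proof.* These coverings correspond to the finite quotients of the group $G$ obtained from $\pi_1(X)$ by killing the image of $\pi_1(B)$ under the section. By Lemma 2.1, $G$ is a quotient of the geometric vertical group, so it is abelian. It is therefore a quotient of the kernel of $\pi_1(C)^{ab}\to{\rm Gal}(K^{sep}/K)^{ab}$, where $K$ is now the function field of $B$ over the finite field. Since $C$ is smooth and proper, this kernel is finite by the theorem of N. Katz and S. Lang **[KL]**.

## 6. Comparison with pencils of higher genus

Here we check that Theorem 5.2 does not extend to any larger genus. For simplicity let $p\ne2$.

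**Proposition 6.1.** *For every $g\ge3$ there is a relatively minimal fibration of genus $g$ over $\mathbb P^1$ which is not smooth and whose vertical group has no abelian subgroup of finite index.*

*Proof.* Let $F_0$ be a curve of genus two. Let $F\to F_0$ be a connected double cover branched at $2g-6$ points, with involution $\sigma$. Let $F_1$ be an elliptic curve, and let $X$ be the relatively minimal model of
$$(F\times F_1)/(\sigma,-1)\to F_1/(\pm1)=\mathbb P^1 .$$
Its general fibre is $F$, which has genus $g$. The local monodromy at the four branch points of $F_1\to\mathbb P^1$ is $\sigma$, which acts non-trivially on the first cohomology of $F$. So the fibration is not smooth.

The projection to $F_0$ induces a morphism $X\to F_0$. It sends the vertical group onto a subgroup of index at most two in $\pi_1(F_0)$. No open subgroup of $\pi_1(F_0)$ is abelian, and the assertion follows.

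**Remark 6.2.** For $g\ge4$ one can let the branch points of $F\to F_0$ move. Over a suitable base curve this gives fibrations with non-constant moduli whose vertical group maps onto $\pi_1(F_0)$. Our proof breaks down for $g\ge3$ because the curve is no longer a divisor in its Jacobian.

## References

**[AS]** Akhmedov, A., Sakallı, S., *Xiao's degree-four fibration and the Polizzi model*, arXiv:2610.08655.

**[Ba]** Bădescu, L., *Algebraic surfaces*, Springer, 2001.

**[BL]** Bosch, S., Lütkebohmert, W., *Degenerating abelian varieties*, Topology, 30 (1991), 653–698.

**[DM]** Deligne, P., Mumford, D., *The irreducibility of the space of curves of given genus*, Publ. Math. IHES, 36 (1969), 75–109.

**[dJS]** de Jong, R., Shokrieh, F., *Faltings height and Néron–Tate height of a theta divisor*, Compositio Math., 158 (2022), 1–32.

**[ES]** Esnault, H., Sun, X., *Stratified bundles and étale fundamental group*, Ann. Sc. Norm. Super. Pisa, 13 (2014), 795–812.

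**[FC]** Faltings, G., Chai, C.-L., *Degeneration of abelian varieties*, Springer, 1990.

**[FRSS]** Foster, T., Rabinoff, J., Shokrieh, F., Soto, A., *Non-Archimedean and tropical theta functions*, Math. Ann., 372 (2018), 891–914.

**[GK]** Gurjar, R. V., Kolte, S., *Fundamental group of some genus-2 fibrations and applications*, arXiv:1512.08839.

**[GP]** Gurjar, R. V., Purnaprajna, B. P., *On the Shafarevich conjecture for genus-2 fibrations*, Math. Ann., 343 (2009), 791–800.

**[Ha]** Hartshorne, R., *Complete intersections and connectedness*, Amer. J. Math., 84 (1962), 497–508.

**[Ho]** Hochster, M., *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math., 96 (1972), 318–337.

**[I]** Igusa, J., *Arithmetic variety of moduli for genus two*, Ann. of Math., 72 (1960), 612–649.

**[KL]** Katz, N., Lang, S., *Finiteness theorems in geometric class field theory*, Enseign. Math., 27 (1981), 285–319.

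**[Kn]** Knavel, S., *A note on the topology of Lefschetz fibrations*, arXiv:2510.03173.

**[Ko]** Korkmaz, M., *Lefschetz fibrations and an invariant of finitely presented groups*, Int. Math. Res. Not. (2009), 1547–1572.

**[Ku]** Künnemann, K., *Projective regular models for abelian varieties, semistable reduction, and the height pairing*, Duke Math. J., 95 (1998), 161–212.

**[L]** Lang, S., *Fundamentals of Diophantine geometry*, Springer, 1983.

**[M]** Mumford, D., *An analytic construction of degenerating abelian varieties over complete rings*, Compositio Math., 24 (1972), 239–272.

**[N]** Nori, M., *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup., 16 (1983), 305–344.

**[S]** Smith, I., *Lefschetz fibrations and the Hodge bundle*, Geom. Topol., 3 (1999), 211–233.

**[SGA1]** Grothendieck, A., *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

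**[SGA2]** Grothendieck, A., *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.

**[W]** Werner, A., *Local heights on abelian varieties and rigid analytic uniformization*, Doc. Math., 3 (1998), 301–319.

**[X]** Xiao, G., *$\pi_1$ of elliptic and hyperelliptic surfaces*, Internat. J. Math., 2 (1991), 599–615.
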